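\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmA}{Theorem~\ref{mainfluid}}
\newtheorem*{thmB}{Theorem~\ref{maincontact}}
\newtheorem*{thmC}{Theorem~\ref{general}}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\del}{\partial}
\DeclareMathOperator{\Int}{int}

\begin{document}

\title[Euler and Reeb flows without closed orbits]
{Euler and Reeb flows without closed orbits:\\ solid tori and thickenings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
On a three-dimensional solid torus, every nonsingular steady Euler flow
and every Reeb flow tangent to the boundary has a periodic orbit. We show
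that both statements fail from dimension five on. The Reeb flows occur on
convex hypersurfaces, and from dimension six on the Euler flows occur in
Euclidean domains with the flat metric. Using the five-dimensional example
as a building block, we determine exactly which manifolds carry such
aperiodic flows, provided their dimension is large compared with that of a
spine.
\end{abstract}

\maketitle

\section{Introduction and summary}

Whether a nonsingular flow confined to a solid torus must have a closed
trajectory is an old question \cite{Ful52}. For arbitrary vector fields the
plugs of Wilson \cite{Wil66} and K.~Kuperberg \cite{Kup94} give a negative
answer, and by recent work of Gonz\'alez-Prieto, Miranda, Peralta-Salas and
Ramos \cite{GMPR} an invariant volume does not help. Two geometric classes
of fields behave differently: the steady solutions of the Euler equations,
and the Reeb fields of contact forms. Plugs that trap orbits are
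incompatible with these classes \cite{Sul78,PRT21}, so one may hope that
here the shape of the container does force closed orbits.

In dimension three this hope has been realized. Building on \cite{Hof93}
and \cite{EG:I}, Etnyre and Ghrist \cite{EG:II} found a periodic orbit for
every Reeb field, and for every nonsingular real-analytic steady Euler
field, on $S^1\times D^2$ with invariant boundary. Closed three-manifolds
were treated in \cite{Tau07,HT09,Rec10,CV17}. Cardona \cite{Car26} has now
removed the analyticity assumption for Euler fields, on solid tori as well
as on closed manifolds other than torus bundles.

Much less is known in higher dimensions. Irrational rotations give obvious
aperiodic examples on manifolds such as $T^2\times D^k$. The solid torus is
a real test, since any flow on it with a global cross-section has a closed
orbit by the Lefschetz theorem. Two earlier constructions come closest to
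the question. Cardona \cite{Car21} built aperiodic Beltrami fields on all
closed manifolds of odd dimension at least five, but these need not preserve
volume or solve the Euler equations. Geiges, R\"ottgen and Zehmisch
\cite{GRZ14} showed that the Eliashberg--Hofer theorem \cite{EH94} fails in
higher dimensions, by inserting an irrational invariant torus in the
standard Reeb flow on $\R^{2n+1}$. That flow has no closed orbit to begin
with, and its typical orbit escapes to infinity.

We show that the solid torus theorems fail from dimension five on. For
fluids there is no need to tailor the metric.

\begin{thmA}
For every $n\ge6$ there is a smooth domain $\Omega\cong S^1\times D^{n-1}$
in Euclidean $\R^n$ carrying a nonsingular $C^\infty$ steady Euler flow
which is tangent to $\del\Omega$ and has no closed flowline. For $n=5$
there is such a domain in the round sphere $S^5$.
\end{thmA}

For Reeb fields there is no need to tailor the contact structure.

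\begin{thmB}
For every $n\ge2$ there is a contact form on $S^1\times D^{2n}$ whose Reeb
field is tangent to the boundary and has no periodic orbit. It occurs as an
invariant domain in a smooth closed convex hypersurface of $\C^{n+1}$, and
also in a Reeb flow of any given cooriented contact manifold of dimension
$2n+1$.
\end{thmB}

Nor is the solid torus special. In a stable range, topology forces no
closed orbits at all.

\begin{thmC}
Let $M$ be a compact connected $n$-manifold built from handles of index at
most $d$, where $d\ge1$ and $n\ge7d+12$.
\begin{enumerate}
\item For some metric, $M$ carries a nonsingular steady Euler flow tangent
to $\del M$ with no closed flowline if and only if $\chi(M)=0$. If in
addition $M$ is parallelizable, the metric can be taken to be that of a
domain in Euclidean $\R^n$.
\item $M$ carries a Reeb field tangent to $\del M$ with no periodic orbit
if and only if $\chi(M)=0$, $n$ is odd, and $TM$ is stably complex.
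\end{enumerate}
\end{thmC}

These results concern manifolds with boundary. They do not decide the
Weinstein conjecture for closed manifolds of dimension five or more.

The basic flow is an integrable one on $S^5$. It has three open regions, in
each of which one complex coordinate is at rest while the other two rotate
with irrational frequency ratio. In such a region an invariant domain needs
only $T^2$-symmetry. We join three copies of $T^2\times D^3$ in a cycle by
tubes running through these regions. Passing from one copy to the next kills
a generator of $\pi_1(T^2)$, and a full circuit kills both. The union is
therefore a solid torus, although it is filled by invariant tori of
dimension two and three. The use of different torus actions on different
pieces recalls the $F$-structures of Cheeger and Gromov \cite{CG86} and the
nested tori of Jones and Yorke \cite{JY69}. For the last theorem, this solid
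torus replaces the circle factor in Asimov's round handles \cite{Asi75}.

In \S\ref{fluid} we introduce a class of domains that carry both an Euler
field and a Reeb field, and we reduce Theorem~\ref{mainfluid} to finding a
solid torus in this class. The tools from differential topology are
collected in \S\ref{tools}. The solid torus is built in \S\ref{tube}, and
round handles are attached in \S\ref{round}. Theorems~\ref{maincontact}
and~\ref{general} are proved in \S\ref{Weinstein}.

\section{Rotating fluid flows}\label{fluid}

A vector field $u$ on a Riemannian manifold is a \emph{steady Euler field} if
\begin{equation}\label{euler}
\nabla_uu=-\nabla p,\qquad \operatorname{div}u=0
\end{equation}
for some function $p$. We always use the Riemannian volume. The \emph{Reeb
field} $R$ of a contact form $\alpha$ is determined by $\alpha(R)=1$ and
$\iota_Rd\alpha=0$. A \emph{domain} is a compact submanifold of codimension
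zero, with smooth boundary unless corners are mentioned.

\subsection{Euler and Reeb fields associated to a gauge}

On $\C^m$ write $\mu_j=|z_j|^2$ and $\theta_j=\arg z_j$. Let
$Z_j=\del/\del\theta_j$ be the Killing field that rotates the $j$th
coordinate.

\begin{dfn}
A \emph{gauge} is a function $H(\mu_1,\dots,\mu_m)$ on $[0,\infty)^m$ which
is homogeneous of degree one, convex, nondecreasing in each variable, and
smooth and positive away from the origin. We put $H_j=\del H/\del\mu_j$, and
regard $H$ and $H_j$ as functions of $z$.
\end{dfn}

A gauge defines two vector fields on $\C^m\setminus\{0\}$,
\begin{equation}
R_H=\sum_jH_j\,Z_j,\qquad u_H=\sum_j\sqrt{H_j}\,Z_j .
\end{equation}
Both preserve every $\mu_j$ and commute with dilations.

\begin{lem}\label{fields}
The field $R_H$ is the Reeb field of the contact form
$\alpha_H=H^{-1}\sum\mu_j\,d\theta_j$ on $S^{2m-1}$. Radial projection
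identifies this form with the standard form on the convex hypersurface
$\{H=1\}$. On any open set where all $\sqrt{H_j}$ are smooth, $u_H$ solves
\eqref{euler} with $p=H/2$, both in Euclidean $\C^m$ and on the round
$S^{2m-1}$.
\end{lem}

\begin{proof}
Let $\lambda=\sum\mu_jd\theta_j$. Then $\lambda(R_H)=H$ by homogeneity, and
$\iota_{R_H}d\lambda=-dH$. So $R_H$ is the Reeb field of $\lambda$ on
$\{H=1\}$. Both $\lambda/H$ and $R_H$ are invariant under dilations, and
$\lambda$ vanishes on the radial field, which gives the statement on the
sphere. The function $H$ is convex in $z$, being a convex nondecreasing
function of convex functions.

The trajectories of $u_H$ are $z_j(t)=e^{it\sqrt{H_j}}z_j(0)$, with $H_j$
constant along each. Their acceleration is $(-H_jz_j)_j=-\nabla H/2$. Taking
tangential components gives the same equation on the sphere. Each summand of
$u_H$ is a Killing field multiplied by a function that it annihilates, so it
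is divergence free in either setting.
\end{proof}

The next notion provides first integrals for both fields at once.

\begin{dfn}
A smooth function $f$ on an open subset of $S^{2m-1}$ is \emph{adapted} to
$H$ if every point has a neighborhood on which, for each $j$, either
$H_j\equiv0$ or $Z_jf\equiv0$. A hypersurface is \emph{adapted} if each of
its points has a neighborhood in $S^{2m-1}$ on which, for each $j$, either
$H_j\equiv0$ or $Z_j$ is tangent to the hypersurface.
\end{dfn}

Smooth functions of adapted functions are adapted, and so are their regular
level sets. Adapted functions are first integrals of $R_H$ and $u_H$.

\begin{dfn}\label{model}
A \emph{model} in $S^{2m-1}$ is a pair $(H,V)$, consisting of a gauge and a
connected domain $V\subset S^{2m-1}$, with the following properties.
\begin{itemize}
\item[(M1)] The boundary $\del V$ is adapted.
\item[(M2)] Each $\sqrt{H_j}$ is smooth near $V$.
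\item[(M3)] At each point of $V$ there are indices $i,j$ such that
$z_i,z_j,H_i,H_j$ are nonzero and $H_i/H_j$ is irrational.
\item[(M4)] Every continuous map from $V$ to a manifold is homotopic to a
smooth map which is constant on the orbits of $R_H$.
\end{itemize}
\end{dfn}

In a model, $R_H$ and $u_H$ are smooth on $V$ and tangent to $\del V$. By
(M3) neither has a zero or a periodic orbit in $V$, since the square root of
an irrational number is irrational. Property (M4) will be needed only for
Theorem~\ref{general}(2).

\subsection{Euler flows without periodic orbits}

\begin{prop}\label{flat}
Let $(H,V)$ be a model in $S^{2m-1}$ and let $n\ge2m$. Then some domain in
Euclidean $\R^n$ diffeomorphic to $V\times D^{n-2m+1}$ carries a nonsingular
steady Euler flow, tangent to the boundary, with no closed flowline.
\end{prop}

\begin{proof}
In $\R^n=\C^m\times\R^{n-2m}$ consider
\[
\{(z,x): (|z|-2)^2+|x|^2\le1,\ z/|z|\in V\}.
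\]
By Lemma~\ref{fields}, the field $(u_H,0)$ is a steady Euler field near this
set, and it has no zero or closed orbit in the set. Let $f_V$ be an adapted
defining function for $V$ (Lemma~\ref{defining} below). The two faces of the
set are level sets of the first integrals $(|z|-2)^2+|x|^2$ and
$f_V(z/|z|)$. We round the corner using these two functions, as explained in
\S\ref{corners}.
\end{proof}

\begin{thm}\label{mainfluid}
For every $n\ge6$ there is a smooth domain $\Omega\cong S^1\times D^{n-1}$
in Euclidean $\R^n$ carrying a nonsingular $C^\infty$ steady Euler flow
which is tangent to $\del\Omega$ and has no closed flowline. For $n=5$
there is such a domain in the round sphere $S^5$.
\end{thm}

\begin{proof}
Theorem~\ref{block} provides a model $(h,P)$ in $S^5$ with
$P\cong S^1\times D^4$. For $n=5$ take the field $u_h$ on $P$. For $n\ge6$
apply Proposition~\ref{flat}.
\end{proof}

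For comparison, the analytic theorem of \cite{EG:II} survives in dimension
four. This follows quickly from Rechtman's work and the stratification
argument of \cite{EG:I}.

\begin{prop}\label{four}
A nonsingular real-analytic steady Euler field on a real-analytic Riemannian
$S^1\times D^3$, tangent to the boundary, has a closed flowline in the
boundary.
\end{prop}

\begin{proof}
Let $X$, $\lambda$ and $B$ be the restrictions to $Y=S^1\times S^2$ of the
field $u$, of its dual $1$-form, and of $p+|u|^2/2$. Then $\lambda(X)>0$ and
$\iota_Xd\lambda=-dB$. If $B$ is constant, $X/\lambda(X)$ is a real-analytic
geodesible field. By \cite{Rec10}, such a field has a closed orbit on every
closed oriented three-manifold other than a torus bundle over the circle.

Suppose that the first integral $B$ is not constant and that $X$ has no
closed orbit. Then every compact invariant analytic subset of dimension at
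most one is empty, since it would be a finite union of closed orbits. Let
$L$ be a component of a level set $\{B=c\}$. Let $L'\subset L$ be the set
where the order of vanishing of $B-c$ takes its largest value $k$. This set
is compact, invariant and analytic. Locally it lies in a smooth analytic
surface, cut out by a derivative of $B-c$ of order $k-1$. The points near
which $L'$ fills this surface form an open and closed subset of $L'$, whose
complement has dimension at most one and so is empty.

Hence $L'$ is a closed surface, near which locally $B-c=\pm\rho^k$ with
$d\rho\ne0$. It follows that $L=L'$. Nonsingular flows on the Klein bottle
have closed orbits, so $L$ is a torus, and it has a product neighborhood
foliated by components of level sets of $B$. This makes $S^1\times S^2$ a
torus bundle over the circle, which is absurd.
\end{proof}

\section{Corners, telescopes and thickenings}\label{tools}

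\subsection{Smoothing maxima and corners}\label{corners}

Our gauges are built from a smoothed maximum whose partial derivatives have
smooth square roots.

\begin{lem}\label{max}
For $0<\delta\le1/2$ there is a gauge $G(x,y)$ in two variables such that
$G=x$ when $y\le(1-\delta)x$, $G=y$ when $y\ge(1+\delta)x$, $G\ge\max(x,y)$,
and $\sqrt{G_x}$ and $\sqrt{G_y}$ are smooth away from the origin.
\end{lem}

\begin{proof}
Let $\kappa$ be a smooth probability density of mean $1$ which is positive
exactly on $(1-\delta,1+\delta)$. Put
$G(x,y)=\int\max(sx,y)\,\kappa(s)\,ds$. With $\sigma=y/x$ we have
\[
G_y=\int_0^\sigma\kappa(s)\,ds,\qquad G_x=\int_\sigma^\infty s\,\kappa(s)\,ds .
\]
All properties but the last are immediate. For the last, prescribe $\kappa$
near the two ends of its support so that $G_y=e^{-1/(\sigma-1+\delta)}$ just
above $1-\delta$ and $G_x=e^{-1/(1+\delta-\sigma)}$ just below $1+\delta$.
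This uses arbitrarily little mass, so $\kappa$ can be completed to have mass
$1$ and mean $1$.
\end{proof}

Since $xG_x+yG_y=G>0$, the two partial derivatives never vanish together.

\begin{lem}\label{defining}
If a domain $V\subset S^{2m-1}$ has adapted boundary, then $V=\{f_V\le0\}$
for an adapted function $f_V$ on $S^{2m-1}$ with no critical value in
$[-1,1]$.
\end{lem}

\begin{proof}
Let $\rho$ be the signed distance to $\del V$ in the round metric. A Killing
field has constant inner product with the velocity of a geodesic. So, near
$\del V$, the value of $Z_j\rho$ at a point equals the normal component of
$Z_j$ at the nearest point of $\del V$. Thus $\rho$ is adapted on a
neighborhood of $\del V$. Compose it with a suitable nondecreasing function
which vanishes at $0$ and equals $\pm2$ outside a small interval.
\end{proof}

Suppose a domain has a corner along a closed submanifold $\{f_1=f_2=0\}$,
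with $df_1,df_2$ independent, and that nearby it is the intersection or the
union of $\{f_1\le0\}$ and $\{f_2\le0\}$. We \emph{round} the corner by
rounding the corresponding corner in the $(f_1,f_2)$-plane, arbitrarily
close to the origin. The new part of the boundary is a regular level set of
a function of $f_1$ and $f_2$. So it is adapted if $f_1,f_2$ are adapted, and
it is invariant under any flow having $f_1,f_2$ as first integrals.
Diffeomorphism types always refer to manifolds with corners rounded.

\subsection{Telescopes}

Let $W_1,\dots,W_r$ be compact $4$-manifolds and let
$e_i:W_i\to\Int W_{i+1}$ be embeddings, with indices modulo $r$. The
\emph{closed telescope} $T(e_1,\dots,e_r)$ is the $5$-manifold obtained from
the products $W_i\times[0,1]$ by gluing $(x,1)$ to $(e_i(x),0)$. The next
lemma is a manifold version of Mather's trick \cite{Mat65}.

\begin{lem}\label{telescope}
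Suppose that $T(e_1,\dots,e_r)$ is orientable and that the image of
$e=e_r\circ\dots\circ e_1$ lies in the interior of a smooth $4$-ball in
$\Int W_1$. Then $T(e_1,\dots,e_r)\cong S^1\times D^4$.
\end{lem}

\begin{proof}
For $r\ge2$, the piece $W_2\times[0,1]$ is an external collar on
$e_2(W_2)\times\{0\}\subset W_3\times[0,1]$. Absorbing this collar is a
diffeomorphism supported near $W_3\times\{0\}$, and it carries $(x,0)$ to
$(e_2(x),0)$ for $x\in e_1(W_1)$. Therefore
\[
T(e_1,e_2,e_3,\dots,e_r)\cong T(e_2e_1,e_3,\dots,e_r).
\]
So the telescope is diffeomorphic to $T(e)$. By hypothesis $e=\iota e'$ for
embeddings $e':W_1\to\Int D^4$ and $\iota:D^4\to\Int W_1$. Hence
\[
T(e)\cong T(e',\iota)=T(\iota,e')\cong T(e'\iota).
\]
The last manifold is a $5$-ball in whose boundary two disjoint $4$-balls have
been identified, that is, a ball with one $1$-handle. Being orientable, it is
$S^1\times D^4$.
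\end{proof}

\subsection{Thickenings}

Let $K$ be a finite connected complex of dimension at most $d$, and let
$n\ge d+3$. An \emph{$n$-thickening} of $K$ is a compact smooth $n$-manifold
$M$, with $\pi_1(\del M)\to\pi_1(M)$ an isomorphism, together with a simple
homotopy equivalence $K\to M$. The condition on $\pi_1$ holds whenever $M$ is
built from handles of index at most $n-3$.

\begin{thm}[Wall {\cite[\S5]{Wal66}}]\label{wall}
If $n\ge\max(2d+1,6)$, then two $n$-thickenings of $K$ whose tangent bundles
pull back to stably isomorphic bundles on $K$ are diffeomorphic.
\end{thm}

\section{An invariant tube in the five-sphere}\label{tube}

\begin{thm}\label{block}
There is a model $(h,P)$ in $S^5$ with $P\cong S^1\times D^4$. Moreover there
is a smooth circle-valued function $\tau$ of $(\mu_1,\mu_2,\mu_3)$, defined
near $P$, such that $\tau:P\to S^1$ is a homotopy equivalence.
\end{thm}

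We first construct $P$, then identify it, and finally choose $h$. Indices in
this section are taken modulo $3$.

Let $\Delta=\{\mu_j\ge0,\ \mu_1+\mu_2+\mu_3=1\}$, and let
$\mu:S^5\to\Delta$ be the quotient map of the $T^3$-action. Fix $a=2^{-1/3}$.
Thus $0<a<1$, and $1,a,a^2$ are linearly independent over $\mathbb Q$. Put
\begin{equation}
\ell_j=\mu_{j+1}+a\mu_{j+2},\qquad
\Delta_j=\{\mu\in\Delta:\ell_j>\ell_{j+1},\ \ell_j>\ell_{j+2}\}.
\end{equation}
Note that $\ell_j$ does not involve $\mu_j$. The $\Delta_j$ are three
disjoint convex sectors around the barycenter $o$ of $\Delta$. The sectors
$\Delta_j$ and $\Delta_{j+1}$ are separated by the segment from $o$ to the
point $q_j$ given by
\[
(\mu_j,\mu_{j+1},\mu_{j+2})=\tfrac1{2-a}\,(0,1-a,1).
\]
This point is interior to the edge $\{\mu_j=0\}$. At $q_j$ we have
$\ell_j=\ell_{j+1}>\ell_{j+2}$, and $\ell_j-\ell_{j+1}$ changes sign there
along the edge.

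Take a small semicircle in $\Delta$ centered at $q_j$. One of its endpoints
lies in $\Delta_j$ and the other in $\Delta_{j+1}$. Delete a short piece at
the second endpoint, and let $D_j$ be a thin closed neighborhood in $\Delta$
of the arc that remains. We arrange the following.
\begin{itemize}
\item[(D1)] $D_j$ is a half-disc. Its boundary consists of a segment
$D_j\cap\del\Delta$, lying in $\Delta_j$ and in the interior of the edge
$\{\mu_j=0\}$, together with a smooth arc transverse to that edge.
\item[(D2)] The interior of $D_j$ meets both $\Delta_j$ and $\Delta_{j+1}$.
\item[(D3)] On $D_j$ we have $\ell_{j+2}<\min(\ell_j,\ell_{j+1})$.
\end{itemize}
By (D3) the $D_j$ are disjoint, they avoid $o$, and $D_{j+1}$ misses
$\Delta_j$. The convex set $\Delta_j\cap\Int\Delta$ meets the interiors of
$D_j$ and $D_{j-1}$. So it contains a smooth embedded arc $c_j$ from
$\del D_j$ to $\del D_{j-1}$ which meets the half-discs only at its
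endpoints, and does so transversally.

Let $T_j$ be the $2$-torus that rotates $z_{j+1}$ and $z_{j+2}$. The angles
$\theta_{j+1},\theta_{j+2}$ split the open set
$U_j=\{z_{j+1}z_{j+2}\ne0\}\subset S^5$ as $T_j\times B_j$, where
\[
B_j=\{(\mu_{j+1},z_j)\in\R\times\C:\ \mu_{j+1}>0,\ \mu_{j+1}+|z_j|^2<1\}.
\]
Set $Q_j=\mu^{-1}(D_j)$. By (D1) we have $Q_j=T_j\times E_j$, where
$E_j\subset B_j$ is the smooth $3$-ball obtained by revolving $D_j$ about its
straight side. The angle of revolution is $\theta_j$.

The set $Q_{j-1}\cap U_j$ is also $T_j$-invariant, so it descends to $B_j$.
Lift $c_j$ to the arc in $B_j$ on which $\theta_j=0$. This arc joins $E_j$ to
the image of $Q_{j-1}\cap U_j$. Thicken it to a $1$-handle $I_j\subset B_j$
between these two sets, so thin that it lies over $\Delta_j\cap\Int\Delta$
and that $|\theta_j|<1$ on it. Put $N_j=T_j\times I_j$ and
\begin{equation}
P=Q_1\cup Q_2\cup Q_3\cup N_1\cup N_2\cup N_3 .
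\end{equation}
The $N_j$ are disjoint because the $\Delta_j$ are. We round the corners at
the two ends of $N_j$ in the quotient $B_j$, and over
$\Delta_j\cap\Int\Delta$. The rounding is then $T_j$-invariant.

\begin{prop}\label{solid}
The domain $P$ is diffeomorphic to $S^1\times D^4$.
\end{prop}

\begin{proof}
The union $E_j\cup I_j$ is a $3$-ball. In its boundary consider two disjoint
discs. One is the free end of $I_j$. The other, $D'_j$, is the complement in
$\del E_j$ of a small open disc which contains the attached end of $I_j$ and
lies over $\Delta_j$. Identify the ball with $D'_j\times[0,1]$, so that
$D'_j$ is the bottom and the free end of $I_j$ is the top. This gives a
$T_j$-equivariant identification
\[
Q_j\cup N_j=W_j\times[0,1],\qquad W_j=T_j\times D'_j .
\]
The top $W_j\times\{1\}$ lies in $\del Q_{j-1}$ and over $\Delta_j$. Hence it
lies in the interior of the bottom $W_{j-1}\times\{0\}$. This defines
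embeddings $e_j:W_j\to\Int W_{j-1}$, and $P$ is the closed telescope of
\[
W_3\xrightarrow{\ e_3\ }W_2\xrightarrow{\ e_2\ }W_1\xrightarrow{\ e_1\ }W_3 .
\]
Since $P\subset S^5$ is orientable, Lemma~\ref{telescope} applies once we
show that $e_2e_3(W_3)$ lies in the interior of a ball in $\Int W_1$.

The angles on the torus factor of $W_2$ are $\theta_3$ and $\theta_1$, and
$|\theta_3|<1$ on $e_3(W_3)$. So $e_3(W_3)$ is contained in
\[
U=\{|\theta_3|\le1\}\times S^1\times D''\subset\Int W_2
\]
for some disc $D''\subset\Int D_2'$. This is a tubular neighborhood of an
orbit $\gamma$ of $Z_1$. The map $e_2:W_2\to S^5$ is $T_2$-equivariant, so
$e_2(\gamma)$ is again an orbit of $Z_1$. But on $\del Q_1=T_1\times\del E_1$
the field $Z_1$ revolves the sphere $\del E_1$ and fixes the $T_1$
coordinate. Thus $e_2(\gamma)$ is an embedded circle in
$\{\mathrm{pt}\}\times\Int D'_1$, where it bounds a disc. A neighborhood of
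this disc is a $4$-ball in $\Int W_1$. The tubular neighborhood $e_2(U)$ of
$e_2(\gamma)$ can be shrunk into the interior of that ball by an ambient
isotopy of $\Int W_1$. Undoing the isotopy gives a ball whose interior
contains $e_2(U)$, and with it $e_2e_3(W_3)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{block}]
With $G$ as in Lemma~\ref{max}, put
\begin{equation}
h=G\bigl(G(\ell_1,\ell_2),\ell_3\bigr).
\end{equation}
This is a gauge, since $\ell_1$ and $\ell_2$ vanish together only at
$\mu=0$. By compactness and (D3), we may take $\delta$ so small that:
\begin{itemize}
\item[(i)] $h=\ell_j$ near $N_j$, near the rounded parts at its ends, and
near $\mu^{-1}(D_j\cap\del\Delta)$;
\item[(ii)] near $Q_j$, the function $h$ equals $G(\ell_j,\ell_{j+1})$ or
$G(\ell_{j+1},\ell_j)$.
\end{itemize}
In both cases the partial derivatives of $h$ have the form
\begin{equation}\label{freq}
(h_{j+1},h_{j+2},h_j)=(s,\ as+t,\ at).
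\end{equation}
Here $(s,t)=(1,0)$ in case (i), while in case (ii) $s$ and $t$ are the
partial derivatives of $G$.

We verify the four properties of a model. Each $\del Q_j$ is
$T^3$-invariant. Along $N_j$ and its rounded ends, $\del P$ is tangent to
$Z_{j+1}$ and $Z_{j+2}$, and $h_j$ vanishes nearby by (i). This proves (M1).
The functions $\sqrt s$ and $\sqrt t$ are smooth and $as+t>0$, which proves
(M2).

The vector \eqref{freq} is nonzero and orthogonal to $(a^2,-a,1)$. So it is
not a multiple of a rational vector, and two of its nonzero entries have
irrational ratio. This gives (M3) at all points of $P$ where
$z_1z_2z_3\neq0$. Every other point of $P$ lies over some
$D_j\cap\del\Delta$. There $z_{j+1}z_{j+2}\ne0$, and
$(h_{j+1},h_{j+2})=(1,a)$ by (i). So (M3) holds there too.

The set $\mu(P)$ avoids $o$. Let $\tau$ be the polar angle of $\mu$ about
$o$. A loop in $P$ which runs once through each $N_j$ in turn projects to a
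loop winding once around $o$. So $\tau$ is onto on fundamental groups, and by
Proposition~\ref{solid} it is a homotopy equivalence. Consequently every map
from $P$ to a manifold is homotopic to the composition of $\tau$ with a
smooth loop. This proves (M4).
\end{proof}

\section{Round handles and aperiodic domains}\label{round}

A \emph{round $k$-cell} is a copy of $S^1\times D^k$ attached along
$S^1\times S^{k-1}$. A \emph{round $k$-handle} is its product with a disc,
attached to the boundary of a manifold. It decomposes into ordinary handles
of index $k$ and $k+1$.

\begin{thm}\label{allcomplexes}
Let $K$ be a finite connected complex of dimension at most $d$, with
$d\ge1$ and $\chi(K)=0$. Then there is a model $(H,V)$ in $S^{6d+11}$ such
that $V$ is simple homotopy equivalent to $K$ and is built from handles of
index at most $d+2$.
\end{thm}

\subsection{Attaching round handles to a model}

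To attach a handle we pass to the join with $S^5$ and transfer the motion
from $V$ to $P$. Once the old coordinates are at rest, we may place the handle
among them as we please.

\begin{prop}\label{attach}
Let $(H,V)$ be a model in $S^{2m-1}$, and let $1\le k<m$. Let $\mathcal D$ be
a finite disjoint union of $k$-discs, and let $F:S^1\times\del\mathcal D\to V$
be continuous. Then there is a model $(H',V')$ in $S^{2m+5}$ such that $V'$
is $V\times D^6$ with round $k$-handles attached, one for each component of
$\mathcal D$, along a map homotopic to $F$. In particular, $V'$ is simple
homotopy equivalent to $V\cup_F(S^1\times\mathcal D)$.
\end{prop}

\begin{proof}
Let $(h,P)$ and $\tau$ be as in Theorem~\ref{block}. On $\C^m\times\C^3$
define the gauge
\[
H'(z,w)=G\bigl(H(z),h(w)\bigr).
\]
On $S^{2m+5}$ we use the following functions, where they are defined:
\[
\hat z=z/|z|,\qquad \hat w=w/|w|,\qquad \zeta=z/\sqrt{h(w)},\qquad
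r=H(z)/h(w)\in[0,\infty].
\]
The pair $(\zeta,\hat w)$ identifies $\{w\ne0\}$ with $\C^m\times S^5$, and
$r=H(\zeta)$. The partial derivatives of $H'$ are $G_xH_j$ and $G_yh_j$, and
\begin{equation}\label{rest}
G_x=0\ \text{ where } r\le1/2,\qquad G_y=0\ \text{ where } r\ge2 .
\end{equation}
Let $f_V$ and $f_P$ be given by Lemma~\ref{defining}. The functions $r$,
$\tau(\hat w)$, $f_V(\hat z)$ and $f_P(\hat w)$ are adapted to $H'$. By
\eqref{rest}, so is every smooth function of $\zeta$ on $\{r<1/2\}$.

\smallskip\noindent\emph{The piece $V\times D^6$.}
Choose a smooth function $\phi:S^5\to[1/4,4]$, depending only on $f_P$, which
equals $1/4$ where $f_P\le-1/2$ and equals $4$ where $f_P\ge0$. Set
\[
V_1=\{z\ne0,\ \hat z\in V,\ r\ge\phi(\hat w)\},
\]
where the last condition is understood to hold if $w=0$. In the coordinates
$(\hat z,w/\sqrt{H(z)})$, this is the product of $V$ with a smooth
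star-shaped ball in $\C^3$. Its faces are the zero sets of the adapted
functions $f_V(\hat z)$ and $\phi(\hat w)-r$.

\smallskip\noindent\emph{The handles.}
Consider the $2m$-ball $\mathbf B=\{\zeta:H(\zeta)\le1/4\}$, and identify its
boundary radially with $S^{2m-1}\supset V$. Since $2k+1<2m$, general position
gives a smooth family of embeddings
$(\mathcal D,\del\mathcal D)\to(\mathbf B,\Int V)$, parametrized by
$t\in S^1$, whose restriction to $S^1\times\del\mathcal D$ is homotopic to
$F$. We take them to meet $\del\mathbf B$ transversally and only along
$\del\mathcal D$. The normal bundle of this family is an orientable bundle
over $S^1\times\mathcal D$, hence trivial. So we obtain a smooth family of
tubular neighborhoods
\[
\Phi_t:\mathcal D\times\R^{2m-k}\to\mathbf B,\qquad
\Phi_t(\del\mathcal D\times\R^{2m-k})\subset\Int V .
\]
We prolong these slightly beyond $\del\mathbf B$.

Let $P_-=\{f_P\le-1\}$, which is $P$ with a collar removed. Let $Y$ be
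$P_-\times D^{2m-k}$ with its corner rounded by means of $f_P$ and $|v|^2$,
where $v$ is the coordinate on the disc. Then $Y\cong S^1\times D^{2m-k+4}$,
and $Y$ has a defining function $f_Y$ depending only on $f_P$ and $|v|^2$. In
the coordinates $(\zeta,\hat w)$ put
\[
V_2=\bigl\{\bigl(\Phi_{\tau(\hat w)}(x,v),\ \hat w\bigr):
x\in\mathcal D,\ (\hat w,v)\in Y\bigr\}\cong\mathcal D\times Y .
\]
This set lies in $\{r\le1/4\}$ and meets $V_1$ exactly in
$\del\mathcal D\times Y$. So it is a union of round $k$-handles attached to
$V_1$. As $\tau$ has degree one on the suitably oriented core of $P_-$, their
cores are attached by a map homotopic to $F$.

Near $V_2$ the coordinate $v$ is a smooth function of $\zeta$ and
$\tau(\hat w)$. Hence $f_Y$ is adapted. Near the corner
$\del\mathcal D\times\del Y$, the union $V_1\cup V_2$ is
$\{r\ge1/4\}\cup\{f_Y\le0\}$. Fix $\epsilon>0$ so small that the region
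$H(\Phi_t(x,v))\ge1/4-2\epsilon$ of $S^1\times\mathcal D\times D^{2m-k}$ is a
collar of $S^1\times\del\mathcal D\times D^{2m-k}$, on which $\Phi$ projects
radially into $\Int V$. Round the corner $\del\mathcal D\times\del Y$ inside
the set where $|r-1/4|<\epsilon$, $\hat z\in\Int V$ and $\hat w\in\Int P$.
Round the corner of $V_1$ as well, away from the handles. The resulting
domain $V'$ satisfies (M1).

\smallskip\noindent\emph{Properties} (M2) \emph{and} (M3).
By construction, every point of $V'$ satisfies both of the conditions
\[
(\hat z\in V\ \text{ or }\ r<1/2)\qquad\text{and}\qquad
(\hat w\in P\ \text{ or }\ r>2).
\]
By \eqref{rest}, near such a point each $\sqrt{G_xH_j}$ either vanishes
identically or is a product of smooth functions. The same holds for
$\sqrt{G_yh_j}$. This is (M2). If $G_x>0$ at the point, then $\hat z\in V$,
and (M3) is inherited from $(H,V)$. Otherwise $G_y>0$, so $\hat w\in P$, and
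(M3) is inherited from $(h,P)$.

\smallskip\noindent\emph{Property} (M4).
Let $\widehat V$ be $V$ with $S^1\times\mathcal D\times D^{2m-k}$ attached by
$\Phi$. Define $\pi:V_1\cup V_2\to\widehat V$ to be $\hat z$ on $V_1$ and
$(\tau(\hat w),x,v)$ on $V_2$. It maps each of $V_1$, $V_2$ and $V_1\cap V_2$
by a homotopy equivalence to the corresponding term of the pushout defining
$\widehat V$. So $\pi$ is a homotopy equivalence, and every homotopy class of
maps from $V'$ to a manifold comes from a map $\psi$ on $\widehat V$.

By (M4) for $V$ and homotopy extension, we may assume that $\psi|_V$ is
smooth and constant on the orbits of $R_H$. Deform $\psi$ relative to $V$ so
that it is smooth on $S^1\times\mathcal D\times D^{2m-k}$ and equals
$\psi(\zeta/|\zeta|)$, with $\zeta=\Phi_t(x,v)$, on the collar chosen above.
The desired map on $V'$ is $\psi(\hat z)$ where $r\ge1/4-2\epsilon$, and
$\psi(\tau(\hat w),x,v)$ on $V_2$. It is smooth. It is constant on the orbits
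of $R_{H'}$, because this field moves $\hat z$ along orbits of $R_H$, and on
$V_2$ it fixes $\zeta$ and $\tau(\hat w)$.
\end{proof}

\subsection{Round cell decompositions}

The next two lemmas are cellular versions of arguments of Asimov
\cite{Asi75}. We include proofs because we need all round cells of a given
index to be attached at once.

\begin{lem}\label{pair}
Let $L$ be a finite connected complex and let $k\ge1$. Attaching a $k$-cell
and a $(k+1)$-cell along maps $f:S^{k-1}\to L$ and $g:S^k\to L$ is
equivalent, up to simple homotopy relative to $L$, to attaching one round
$k$-cell to $L$.
\end{lem}

\begin{proof}
Start with the map $(t,x)\mapsto f(x)$ on $S^1\times S^{k-1}$. Take its
connected sum with $g$ inside a small $k$-disc disjoint from
$\{1\}\times S^{k-1}$, and attach $S^1\times D^k$ along the result. The cell
$\{1\}\times D^k$ is attached by $f$. The attaching map of the remaining
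$(k+1)$-cell is the sum of $g$ and a map which factors through
$\{1\}\times D^k$. With suitable orientations it is therefore homotopic to $g$
in $L\cup_fD^k$. Homotopic attaching maps give the same simple homotopy type.
\end{proof}

\begin{lem}\label{filtration}
Let $K$ be as in Theorem~\ref{allcomplexes}. There are connected complexes
$S^1=L_0\subset L_1\subset\dots\subset L_{d+1}$, with $L_{d+1}$ simple
homotopy equivalent to $K$, such that $L_k$ is obtained from $L_{k-1}$ by
attaching equally many $k$-cells and $(k+1)$-cells, all along maps into
$L_{k-1}$.
\end{lem}

\begin{proof}
After collapsing a maximal tree, $K$ has a single vertex. Let $n_k$ be its
number of $k$-cells. Define $b_{-1}=b_0=0$ and $b_{k+1}=n_k+b_{k-1}$ for
$0\le k\le d$. Then $b_1=1$ and $b_{d+1}-b_d=(-1)^d\chi(K)=0$.

For $1\le k\le d+1$, wedge $b_k$ copies of $D^{k+1}$ onto $K$ at the vertex.
Each copy contributes a $k$-cell, its \emph{rim}, and a $(k+1)$-cell, its
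\emph{cap}. The resulting complex $L_{d+1}$ collapses to $K$. For $k\le d$,
let $L_k$ consist of the $k$-skeleton of $K$, the caps of dimension at most
$k$, and the rims of dimension at most $k+1$. Then $L_0$ is a circle. For
$1\le k\le d$, passing from $L_{k-1}$ to $L_k$ adds $n_k+b_{k-1}$ cells of
dimension $k$ and $b_{k+1}$ cells of dimension $k+1$. The last step adds $b_d$
caps of dimension $d+1$ and $b_{d+1}$ caps of dimension $d+2$. At every step
the two numbers agree, and the new cells are attached to the previous
complex.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{allcomplexes}]
We construct models in $S^{6k+5}$, for $0\le k\le d+1$, whose domains are
simple homotopy equivalent to $L_k$ and are built from handles of index at
most $k+1$. For $k=0$ use Theorem~\ref{block}. By Lemmas~\ref{pair}
and~\ref{filtration}, $L_k$ is obtained up to simple homotopy by attaching
finitely many round $k$-cells to $L_{k-1}$. Transfer their attaching maps to
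the domain of the previous model, and apply Proposition~\ref{attach} with
$m=3k$.
\end{proof}

\section{The Weinstein conjecture with invariant boundary}\label{Weinstein}

\begin{thm}\label{maincontact}
For every $n\ge2$ there is a contact form on $S^1\times D^{2n}$ whose Reeb
field is tangent to the boundary and has no periodic orbit. It occurs as an
invariant domain in a smooth closed convex hypersurface of $\C^{n+1}$, and
also in a Reeb flow of any given cooriented contact manifold of dimension
$2n+1$.
\end{thm}

\begin{proof}
For $n=2$ take $\alpha_h$ on the domain $P$ of Theorem~\ref{block}. For $n>2$
use the gauge $H(z,w)=G(h(z),|w|^2)$ on $\C^3\times\C^{n-2}$. For small
$\epsilon$ we have $R_H=(R_h,0)$ near
\[
\{(z,w)\in S^{2n+1}: |w|\le\epsilon,\ z/|z|\in P\}\cong P\times D^{2n-4}.
\]
Round the corner of this set using the first integrals $f_P(z/|z|)$ and
$|w|^2$. The result is an invariant $S^1\times D^{2n}$ with no periodic orbit.
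Lemma~\ref{fields} places it in a convex hypersurface.

The complement of a point in the standard contact sphere is contactomorphic
to standard $\R^{2n+1}$ \cite[Proposition~2.1.8]{Gei08}. Contact dilations
shrink any compact subset of $\R^{2n+1}$ into any Darboux chart. So a
neighborhood of our solid torus admits a coorientation-preserving contact
embedding into any given $(M^{2n+1},\ker\alpha)$. The image of our form is a
positive multiple of $\alpha$, and we extend the factor from a smaller
neighborhood to a positive function on $M$.
\end{proof}

\begin{thm}\label{general}
Let $M$ be a compact connected $n$-manifold built from handles of index at
most $d$, where $d\ge1$ and $n\ge7d+12$.
\begin{enumerate}
\item For some metric, $M$ carries a nonsingular steady Euler flow tangent
to $\del M$ with no closed flowline if and only if $\chi(M)=0$. If in
addition $M$ is parallelizable, the metric can be taken to be that of a
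domain in Euclidean $\R^n$.
\item $M$ carries a Reeb field tangent to $\del M$ with no periodic orbit
if and only if $\chi(M)=0$, $n$ is odd, and $TM$ is stably complex.
\end{enumerate}
\end{thm}

\begin{proof}
A nonsingular field tangent to $\del M$ can be perturbed to point outward, so
$\chi(M)=0$ by the Poincar\'e--Hopf theorem. A contact form splits $TM$ as the
sum of a trivial line and a complex bundle. Thus the conditions are
necessary.

Suppose that $\chi(M)=0$. The handle decomposition makes $M$ a thickening of
a complex $K$ of dimension at most $d$. Let $(H,V)$ be the model given by
Theorem~\ref{allcomplexes}, and put $q=n-(6d+11)$, so that $q>d$. Since
$V\simeq K\simeq M$ and $q>\dim K$, the stable class of $TM$ is represented by
a real vector bundle $\mathcal E\to V$ of rank $q$. The disc bundle of
$\mathcal E$ is built from handles of index at most $d+2$, so it is an
$n$-thickening of $K$. As $TV$ is stably trivial, its stable tangent bundle
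agrees with that of $M$. By Theorem~\ref{wall} it is diffeomorphic to $M$.

(1) Choose a fiber metric and a compatible connection on $\mathcal E$.
Together with the round metric on $V$, they define a metric on the total space
for which the projection is a Riemannian submersion. Let $\tilde u$ be the
horizontal lift of $u_H$. By O'Neill's formula, $\nabla_{\tilde u}\tilde u$ is
the horizontal lift of $\nabla_{u_H}u_H$, and so it is minus the gradient of
the pullback of $H/2$. The flow of $\tilde u$ covers a volume-preserving flow
and acts isometrically between fibers. Hence it preserves volume and the fiber
norm $|v|$. It has no zeros or closed orbits because $u_H$ has none. We round
the corner of the disc bundle using the first integrals $f_V$ and $|v|^2$. If
$M$ is parallelizable, we may take $\mathcal E$ trivial and use
Proposition~\ref{flat} instead.

(2) Now $q$ is even, and since $q>\dim K$ we may take $\mathcal E$ complex. By
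(M4) it is classified by a smooth map $\psi$ from $V$ to the Grassmannian of
complex $q/2$-planes in some $\C^N$, with $\psi$ constant on the orbits of
$R_H$. So we may take
\[
\mathcal E=\{(x,v)\in V\times\C^N: v\in\psi(x)\},
\]
and the field $(R_H,0)$ is tangent to $\mathcal E$. Let $\beta$ be the
standard Liouville form on $\C^N$, and let $\alpha$ be the restriction of
$\alpha_H+\beta$ to $\mathcal E$. Along the zero section the tangent space of
$\mathcal E$ is $T_xV\oplus\psi(x)$, and $d\beta$ is nondegenerate on the
complex subspace $\psi(x)$. So $\alpha$ is a contact form on
$\{|v|\le\epsilon\}$ for small $\epsilon$. The field $(R_H,0)$ lies in the
kernel of $d\alpha$, and $\alpha$ takes the value $1$ on it. It is therefore
the Reeb field. It has no periodic orbit, and we round the corner using the
first integrals $f_V$ and $|v|^2$.
\end{proof}

\begin{remark}
In the solid torus of Theorem~\ref{maincontact}, the homotopy equivalence
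$\tau$ to the circle is a first integral. It lifts to a proper real-valued
first integral on the universal cover $\R\times D^{2n}$. Passing to the
interior, we obtain for each $n\ge2$ a contact form on $\R^{2n+1}$ all of
whose Reeb orbits have compact closure and none of which is periodic.
\end{remark}

\begin{remark}
Some cases are not settled here. Our gauges are linear on open sets without
being linear everywhere, so the examples are $C^\infty$ but not real analytic,
whereas Proposition~\ref{four} treats only analytic flows. We do not know
whether a solid torus in Euclidean $\R^5$ can carry an aperiodic nonsingular
steady flow, and we have not tried to optimize the bound $7d+12$. Finally, the
boundary is essential to the construction. On the whole sphere every field
$R_H$ has the coordinate circles as periodic orbits, and our domains are
chosen to avoid these along with all other closed orbits.
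\end{remark}

\end{document}
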